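\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MS}{P_1+\cdots+P_r}

\begin{document}

\title{The maximum number of faces of the Minkowski sum of convex
polytopes with given numbers of facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_1,\ldots,P_r$ be convex $d$-polytopes in $\R^d$, where $d\ge3$
and $r\ge2$, and suppose that $P_i$ has at most $m_i$ facets. How many
$k$-faces can $\MS$ have? The corresponding question for given numbers
of vertices has been settled by Adiprasito and Sanyal. For given
numbers of facets, tight bounds have been available only in dimensions
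two and three.

Let $N_i$ be McMullen's bound on the number of vertices of $P_i$, let
$e_j$ be the $j$-th elementary symmetric polynomial, and put
$\rho=\min\{r,d-1\}$. We show that the maximum is
$\Theta(e_\rho(N_1,\ldots,N_r))$ for all $d$, $r$ and $k$, with
constants that depend only on $d$. For odd $d$ and $r\ge d-1$ we
determine the whole maximal $f$-vector asymptotically: as
$\min_i m_i\to\infty$, the maximum number of $k$-faces is
$\big(\binom{d-1}{k}+o(1)\big)\,e_{d-1}(N_1,\ldots,N_r)$. This extends
the leading term of the three-dimensional theorem of Fogel, Halperin
and Weibel to every odd dimension. We also show that the parity of $d$
changes the answer by an exponential factor. The sum of two polytopes
can have $(1-o(1))N_1N_2$ facets if $d$ is odd, but has at most
$(d\,2^{1-d/2}+o(1))N_1N_2$ facets if $d$ is even.

The lower bounds come from polytopes that have almost the maximum
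number of vertices, and whose projections of a prescribed dimension
retain almost all of these vertices, together with a grid of
higher-dimensional faces.

\bigskip\noindent
\textit{Key words:} discrete geometry, convex polytopes, Minkowski sum,
Upper Bound Theorem, shadows, deformed products
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Minkowski sum of $A,B\subseteq\R^d$ is
$A+B=\{a+b\mid a\in A,\ b\in B\}$. Sums of convex polytopes occur in
motion planning, computer algebra and optimization; see \cite{w-07} for
an overview. A polytope may be specified by its vertices or by its
facets, and the two descriptions can differ greatly in size. There are
therefore two versions of the basic extremal problem, which asks for
the largest possible number $f_k$ of $k$-faces of a sum of $r$
$d$-polytopes. This paper concerns the version for facets.

The version for vertices is well understood. After the work of
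Gritzmann and Sturmfels \cite{gs-93}, who counted faces in terms of edge
directions, Fukuda and Weibel \cite{fw-07} gave a bound in terms of
vertices and proved it tight for small $k$. Karavelas and Tzanaki
\cite{kt-11} extended its tightness to all
$k\le\lfloor\frac{d+r-1}{2}\rfloor-r$, and Weibel \cite{w-12} expressed
the face numbers of sums of $r\ge d$ polytopes through those of sums of
at most $d-1$ of them. Exact maxima for all $k$ were found for two
summands \cite{kt-two}, for three summands \cite{kkt}, and finally for
any number of summands by Adiprasito and Sanyal \cite{as-16}; see also
\cite{kt-15}.

Much less is known about the version for facets. Write
$M_k=M_k(m_1,\ldots,m_r)$ for the maximum of $f_k(\MS)$ over all
$d$-polytopes $P_i\subset\R^d$ with at most $m_i$ facets. For $d=3$ and
$r=2$, Weibel \cite{w-07} computed $M_0$, $M_1$ and $M_2$. For $d=3$
and any $r$, Fogel, Halperin and Weibel \cite{fhw-09} proved that
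\begin{equation}\label{equ:fhw}
 M_2=\sum_{1\le i<j\le r}(2m_i-5)(2m_j-5)+\sum_{i=1}^r m_i+\binom r2 .
\end{equation}
The problem of determining $M_k$ in higher dimensions is posed at the
end of \cite{kt-11}, and we know of no earlier tight bound for $d\ge4$.
The results for vertices do not transfer, since polarity does not
respect Minkowski addition.

Let $q=\lfloor d/2\rfloor$ and $\rho=\min\{r,d-1\}$. Let
$N_i=\Theta(m_i^q)$ be the largest number of vertices of a $d$-polytope
with $m_i$ facets, and let $e_j$ denote the $j$-th elementary symmetric
polynomial. In this paper we prove that, for all $d\ge3$, $r\ge2$ and
$0\le k\le d-1$,
\begin{equation}\label{equ:order}
 M_k=\Theta\big(e_\rho(m_1^q,\ldots,m_r^q)\big),
\end{equation}
where the constants depend only on $d$. Our main result is that, for
odd $d$,
\begin{equation}\label{equ:main}
 M_k=\left(\binom{d-1}{k}+o(1)\right)e_\rho(N_1,\ldots,N_r)
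 \qquad\text{if } r\ge d-1 \text{ or } k=0,
\end{equation}
as $\min_i m_i\to\infty$. The right-hand side of \eqref{equ:main} is a
lower bound for $M_k$ for all other $r$ and $k$ as well. The precise
statements are collected in Theorem~\ref{thm:main}.

Our approach is to control the \emph{shadows} of the summands, that is,
their images under affine projections. The closest earlier work is that
of Amenta and Ziegler \cite{az-99}, whose deformed products of polygons
have $m$ facets and planar shadows with $\Theta(m^q)$ vertices. Together
with the placement of polygons used in \cite{fw-07,w-12}, these
polytopes already yield \eqref{equ:order} for $k=0$. They cannot yield
\eqref{equ:main}, because a product of $q$ polygons has only about
$q!/q^q$ times the maximum number of vertices. In a product, each facet
belongs to one factor. In our construction, each facet can play the part
of any factor, as in the lexicographic liftings that produce neighborly
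polytopes \cite{p-13}. We then use the one remaining dimension, which
exists when $d$ is odd, to add $o(m)$ further facets. These facets turn
a linear objective function into a piecewise linear one, and this brings
almost all vertices to the boundary of a single shadow. We certify the
faces of the shadow by a criterion of the kind used for projected
deformed products \cite{z-04,sz-10}.

The results have the following further features.
\begin{enumerate}
\item For $d=3$ we have $N_i=2m_i-4$, so \eqref{equ:main} recovers the
 leading term of \eqref{equ:fhw}. For $d=5$, it says that four polytopes
 with $m$ facets each have a sum with $f$-vector at most
 $(1,4,6,4,1)\,m^8+o(m^8)$, and that this is attained.
\item The error in \eqref{equ:main} is uniform in $r$ and in the ratios
 of the $m_i$. One family of polytopes attains it for all $k$
 simultaneously.
\item For two summands and odd $d$, the lower bound
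 $\binom{d-1}{k}N_1N_2$ is asymptotically within a factor
 $\big(1+\frac{k}{2(d-k)}\big)^2$ of the truth, for every $k$. This
 factor is at most $9/4$ when $k\le d/2$.
\item The role of parity is not an artifact of the proof. In odd
 dimensions two summands can give $(1-o(1))N_1N_2$ facets. In even
 dimensions they give at most $(d\,2^{1-d/2}+o(1))N_1N_2$.
\end{enumerate}
We do not obtain exact values of $M_k$. The leading constant remains
open for even $d$, and for odd $d$ when $r\le d-2$ and $k\ge1$.

Section~\ref{sec:prelim} fixes notation and recalls two classical
theorems. Section~\ref{sec:ub} contains the upper bounds.
Section~\ref{sec:lb} presents the construction and ends with the main
theorem. Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}
\label{sec:prelim}

All polytopes are convex, and we refer to \cite{g-03,z-95} for the
basic notions. For a linear form $u$, let $P^u$ be the face of $P$ on
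which $u$ is minimal. Then $(\MS)^u=P_1^u+\cdots+P_r^u$, so the normal
fan of a sum is the common refinement of the normal fans of the
summands. A face of a polytope in $\R\times\R^a$ is a \emph{lower face}
if it is exposed by a form $(1,u)$ with $u\in\R^a$. Every nonempty face
of a lower facet is a lower face.

Throughout, $d\ge3$, $r\ge2$, $m_i\ge d+1$ and $m_*=\min_i m_i$. All
constants implied by $O(\cdot)$ and $\Theta(\cdot)$ in face counts
depend only on $d$.

\paragraph{The Upper Bound Theorem.}
By McMullen's theorem \cite{m-70}, the polar of the cyclic polytope
maximizes every face number among $D$-polytopes with at most $m$ facets.
Its number of vertices is
\begin{equation}\label{equ:ubt}
 N(D,m)=\binom{m-\lceil D/2\rceil}{m-D}
       +\binom{m-\lfloor D/2\rfloor-1}{m-D}.
\end{equation}
We write $N(m)=N(d,m)$ and $N_i=N(m_i)$. Thus $N(m)\ge m$, and
$N(m)=(1+O(1/m))\,m^q/q!$ for even $d$, while $N(m)=(2+O(1/m))\,m^q/q!$
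for odd $d$. The $h$-vector of the cyclic polytope is symmetric, with
$h_i=\binom{m-d+i-1}{i}$ for $i\le q$, and its polar has
$\sum_i\binom ij h_i$ faces of dimension $j$. Hence every $d$-polytope
$P$ with at most $m$ facets satisfies
\begin{equation}\label{equ:cj}
 f_j(P)\le(c_j+O(1/m))N(m),\qquad
 \sum_j c_jt^j=\begin{cases}(1+t)^q,&d\text{ even},\\
 (1+t)^q(1+t/2),&d\text{ odd}.\end{cases}
\end{equation}

\paragraph{Perturbations.}
We use the lower semicontinuity of face numbers.

\begin{lemma}[{\cite{egk-64}, see also \cite[Section 5.3]{g-03}}]
\label{lem:lsc}
If polytopes $Q_\nu$ converge to a polytope $Q$ in the Hausdorff metric,
then $f_k(Q)\le\liminf_\nu f_k(Q_\nu)$ for every $k$.
\end{lemma}

Call a family of $d$-polytopes $P_1,\ldots,P_r$ \emph{generic} if each
$P_i$ is simple and
$\dim(F_1+\cdots+F_r)=\min\{d,\sum_i\dim F_i\}$ for all choices of
nonempty faces $F_i$ of $P_i$. Any family is a limit of generic families
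with no more facets: translate the facet hyperplanes slightly, and then
apply generic linear maps close to the identity. By Lemma~\ref{lem:lsc},
each maximum $M_k$ is attained by a generic family. For such a family,
the dimension of a proper face of the sum is the sum of the dimensions
of its summands.

\section{Upper bounds}
\label{sec:ub}

For a generic family, the \emph{support} of a nonzero form $u$ is the
set of indices $i$ with $\dim P_i^u>0$. It has at most $d-1$ elements.
If it has exactly $d-1$, then $u$ exposes a facet that is a sum of $d-1$
edges and $r-d+1$ vertices. We call this facet and its normal ray
\emph{fully mixed}. The first lemma shows that fully mixed facets govern
the entire $f$-vector. Exact relations between a sum and its partial
sums were given by Weibel \cite{w-12}; an estimate is enough here.

\begin{lemma}\label{lem:mixed}
Let $P_1,\ldots,P_r$ be a generic family, where $r\ge d-1$ and $P_i$ has
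at most $m_i$ facets. Let $X$ be the number of fully mixed facets of its
sum. Then, for $0\le k\le d-1$,
\[
 \left|f_k(\MS)-\binom{d-1}{k}X\right|
 =O\big(e_{d-1}(N_1,\ldots,N_r)/m_*\big).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the normal fan of the sum. Choose a hyperplane
$H=\{\omega=0\}$ that contains no ray of $\Sigma$. Call a ray
\emph{special} if it is a ray of $\Sigma$ that is not fully mixed, or if
it is the intersection of $H$ with a two-dimensional cone of $\Sigma$.
Call a cone of $\Sigma$ special if it contains a special ray.

A special ray $u$ has a support $I$ of size at most $d-2$. It is
determined up to sign by the faces $F_i=P_i^u$, $i\in I$: it is
orthogonal to their sum, which has dimension $d-1$ in the first case
and $d-2$ in the second, and in the second case it also lies in $H$.
A cone containing $u$ is then determined by nonempty faces
$G_i\subseteq F_i$, $i\in I$. Since $P_i$ is simple, it has at most
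$3^dN_i$ pairs $G_i\subseteq F_i$. The number of special cones is
therefore $O\big(\sum_{j\le d-2}e_j(N_1,\ldots,N_r)\big)$. Every $j$-set
of indices extends to a $(d-1)$-set, and $N_i\ge m_*$, so this number is
$O(e_{d-1}(N_1,\ldots,N_r)/m_*)$.

Put $H_\pm=\{\omega=\pm1\}$, and choose a linear form $\varphi$ that is
not constant on any edge of the complexes that $\Sigma$ induces on
$H_+$ and $H_-$. A fully mixed ray meets one of $H_\pm$ in a point $x$.
We say that a cone $C$ containing the ray is \emph{born} at it if $x$
minimizes $\varphi$ on the corresponding section $C\cap H_\pm$. Near
$x$, the fan cuts $H_\pm$ as the coordinate hyperplanes cut $\R^{d-1}$.
Hence exactly $\binom{d-1}{k}$ cones of dimension $d-k$ are born at each
fully mixed ray.

By convexity, a cone is born at most once on each side of $H$. A nonzero
cone that is not special has all its rays on one side of $H$, since
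otherwise one of its two-dimensional faces would cross $H$. Its section
is thus a polytope, all vertices of which come from fully mixed rays,
and so it is born exactly once. The difference in the statement is
therefore at most the number of special cones.
\end{proof}

\begin{lemma}\label{lem:ub}
If $r\ge d-1$, then
\[
 M_k\le\left(\binom{d-1}{k}+O(1/m_*)\right)e_{d-1}(N_1,\ldots,N_r).
\]
If $r\le d-1$, then $M_k\le(\gamma_k+O(1/m_*))N_1\cdots N_r$, where
$\gamma_k$ is the coefficient of $t^k$ in $(\sum_jc_jt^j)^r$.
\end{lemma}

\begin{proof}
Consider a generic family. A $k$-face of the sum is determined by faces
of the summands whose dimensions add up to $k$. So the second bound
follows from \eqref{equ:cj}.

For the first bound, let $I$ be a set of $d-1$ indices, and let $X_I$ be
the number of fully mixed facets of $\sum_{i\in I}P_i$. This partial sum
has at most $\prod_{i\in I}N_i$ vertices. Lemma~\ref{lem:mixed}, applied
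to it with $k=0$, gives $X_I\le(1+O(1/m_*))\prod_{i\in I}N_i$. A fully
mixed normal of the whole sum with support $I$ is also a fully mixed
normal of this partial sum, so $X\le\sum_IX_I$. Now apply
Lemma~\ref{lem:mixed} to the whole sum.
\end{proof}

In even dimensions there is a further obstruction. It comes from the
fact that few subsets of a vector configuration can be positive
circuits. This is the Gale-dual form of the Upper Bound Theorem that
underlies the work of Wagner and Welzl \cite{ww-01}.

\begin{lemma}\label{lem:even}
If $d$ is even and $r=2$, then
$M_{d-1}\le\big(d\,2^{1-d/2}+O(1/m_*)\big)N_1N_2$.
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be generic. A facet of $P_1+P_2$ has the form $F_1+F_2$,
with $\dim F_1+\dim F_2=2q-1$. By \eqref{equ:cj}, only $O(N_1N_2/m_*)$
facets have a summand of dimension greater than $q$. By symmetry it
remains to count the facets with $\dim F_1=q$ and $\dim F_2=q-1$.

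Fix $F_2$, and let $W$ be the $(q-1)$-dimensional linear space parallel
to it. Let $u_1,\ldots,u_m$, where $m\le m_1$, be the inner facet normals
of $P_1$, and put
\[
 A=\Big\{\lambda\in\R^m \;\Big|\; \lambda\ge0,\ \sum_i\lambda_i=1,\
 \sum_i\lambda_i\,u_i|_W=0\Big\}.
\]
The $u_i$ positively span the dual of $\R^d$. Hence $A$ is a polytope of
dimension $m-q$ with at most $m$ facets.

The face $F_1$ lies in exactly $q$ facets of $P_1$. The normal of
$F_1+F_2$ is a positive combination of their normals, and it vanishes
on $W$. This gives a point of $A$ whose support corresponds to these $q$
facets. No nonzero vector of $W$ is parallel to $F_1$, so the
restrictions of the $q$ normals to $W$ have rank $q-1$. The point is
therefore a vertex of $A$, and it determines $F_1$. By \eqref{equ:ubt},
the number of choices for $F_1$ is at most
\[
 N(m-q,m)\le2\binom{\lfloor(m_1+q)/2\rfloor}{q}
 =\big(2^{1-q}+O(1/m_1)\big)N_1 .
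\]
There are at most $(q+O(1/m_2))N_2$ choices for $F_2$, by
\eqref{equ:cj}. Multiplying, and doubling to account for the symmetric
case, gives the bound.
\end{proof}

\section{Lower bound construction}
\label{sec:lb}

We begin with an outline. Fix an integer $a$ with $1\le a\le q$. We
build a polytope whose $(a+1)$-dimensional shadow has, in each dimension,
as many faces as an $a$-dimensional grid with about $N(m)$ vertices.
Most of its facets are \emph{walls}, which come in $K$ levels of $n$
walls each. A typical vertex is obtained by choosing $q$ levels and two
neighboring walls in each of them. This gives about $\binom Kq n^q$
choices, which is close to $m^q/q!$ when $K$ is large and $m\approx Kn$.
For each choice of levels we add one \emph{floor}, which bounds an extra
variable $z$ from below and makes the corresponding vertices visible in
the shadow. Reflecting the floors doubles the count. In a second step,
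we place the shadows of the $r$ summands so that their normal fans cross
each other completely.

We now give the details. Fix $n\ge4$. For $0\le j<n$ and $p\ge1$, put
\[
 b_j=1+\frac jn,\qquad
 s_p(j)=\begin{cases}(-1)^j,&p\text{ even},\\
 (-1)^{\lfloor j/2\rfloor},&p\text{ odd}.\end{cases}
\]
A \emph{$p$-pair} is a set $\{j,j'\}$ of two indices that are
consecutive among the indices with a given value of $s_p$. There are
$n-2$ of them. The indices of a $p$-pair differ by $2$ if $p$ is even,
and by $1$ or $3$ if $p$ is odd. Consequently,
\begin{equation}\label{equ:alt}
 s_{p-1}(j')=-s_{p-1}(j)\qquad
 \text{for every $p$-pair $\{j,j'\}$ with $p\ge2$.}
\end{equation}

For $0\le p\le q$, let $\mathcal{L}_p$ be the space of linear forms in
the $2p+2$ variables $\eta_0,\chi_1,\eta_1,\ldots,\chi_p,\eta_p$ and
$z$. Let $B_1,B_2,\ldots$ be positive parameters, to be chosen in this
order. The \emph{walls} of level $\ell$ are the forms
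\begin{equation}\label{equ:walls}
 g^0_{\ell,j}=\eta_0,\qquad
 g^p_{\ell,j}=\eta_p-\frac{2}{\beta}\,\chi_p
      +\frac{1}{\beta^2}\,g^{p-1}_{\ell,j},
 \quad\text{where }\beta=s_p(j)\,b_j\,B_\ell .
\end{equation}
Define sets $\cF_{p,K}$ of \emph{floors} by $\cF_{0,K}=\{0\}$,
$\cF_{p,0}=\emptyset$ for $p\ge1$, and
\begin{equation}\label{equ:floors}
 \cF_{p,K+1}=\cF_{p,K}\cup
 \Big\{B\eta_{p-1}-\tfrac12B^3\eta_p+B^{-1/2}\psi
 \;\Big|\;\psi\in\cF_{p-1,K}\Big\},\qquad B=B_{K+1}.
\end{equation}
These sets are regarded as indexed families, so $|\cF_{p,K}|=\binom Kp$.
Let $\cH_{p,K}\subset\mathcal{L}_p$ be the family that consists of the
$Kn$ walls $g^p_{\ell,j}$ with $\ell\le K$, and of the forms $z-\psi$
with $\psi\in\cF_{p,K}$.

Put $a_0=0$, and $a_p=\max\{1,a-q+p\}$ for $1\le p\le q$, so that
$a_1=1$ and $a_q=a$. Let $T_p\subset\mathcal{L}_p$ be the span of
$\eta_p$ and of the $\chi_i$ with $p-a_p<i\le p$. We call a subfamily
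$S$ of $\cH_{p,K}$ \emph{good} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] $S$ is linearly independent, and there is a point $x_S$ with
 $\eta_p(x_S)=1$ at which the forms in $S$ vanish and all other forms in
 $\cH_{p,K}$ are positive.
\item[(G2)] $S$ spans $\mathcal{L}_p/T_p$, and
 $z\equiv\sum_{h\in S}\lambda_hh\pmod{T_p}$ for some coefficients
 $\lambda_h>0$.
\end{enumerate}
The \emph{dimension} of a good subfamily $S$ is $2p+1-|S|$. Let
$G_{p,K}(t)$ be the polynomial whose coefficient of $t^j$ is the number
of good subfamilies of dimension $j$. Inequalities between polynomials
are meant coefficientwise.

The following technical lemma is the core of the construction. We
indicate the idea here and give the full proof in
Appendix~\ref{app:good}.

\begin{lemma}\label{lem:good}
The parameters $B_1,B_2,\ldots$ can be chosen so that, for all
$0\le p\le q$ and $K\ge0$,
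\[
 G_{p,K}(t)\ge\binom Kp(n-2)^p(1+t)^{a_p}.
\]
\end{lemma}

\begin{proof}[Sketch of proof]
Add the levels one at a time. If $B=B_{K+1}$ is large, the existing good
subfamilies remain good. After a rescaling, the new system converges, as
$B\to\infty$, to the product of the system $\cH_{p-1,K}$ with a polygon
formed by the new walls. A good subfamily of $\cH_{p-1,K}$ and a
$p$-pair of new walls therefore satisfy (G1) together.

For (G2), the two new walls contribute terms of order $B^{-1}$ in
$\chi_{p-1}$, of opposite signs by \eqref{equ:alt}, and terms of order
$B^{-2}$ in the earlier variables. Relative to its leading term, a new
floor contains the old floor with the intermediate weight $B^{-3/2}$.
So the pair can supply any multiple of $\chi_{p-1}$ that the old
subfamily requires, without disturbing the rest of its certificate. If
$a_p>a_{p-1}$, no such multiple is needed, and a single new wall may be
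used in place of the pair. This accounts for the factor $1+t$.
\end{proof}

Let $\theta=1$ if $d$ is odd, and $\theta=q!/q^q$ if $d$ is even. The
next lemma completes the first step.

\begin{lemma}\label{lem:shadow}
Let $1\le a\le q$ and $m\ge d+1$. There is a $d$-polytope
$P\subset\R^d$ with at most $m$ facets whose projection $\Pi$ onto the
first $a+1$ coordinates has, for each $0\le j\le a$, at least
\[
 \max\left\{1,\ \big(\theta-O(m^{-1/(q+1)})\big)\binom aj N(m)\right\}
\]
lower $j$-faces.
\end{lemma}

\begin{proof}
For bounded $m$ a simplex will do, so we assume that $m$ is large. Take
$p=q$ in Lemma~\ref{lem:good}. Let $w$ range over the $2q$-dimensional
affine space of points $(\eta_0,\chi_1,\ldots,\chi_q,\eta_q)$ with
$\eta_q=1$. Choose a simplex $\Delta$ in this space that contains the
$w$-parts of all the points $x_S$ in its interior. Let $Q$ be the set of
$w\in\Delta$ at which all walls of level at most $K$ are nonnegative.

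Suppose first that $d=2q+1$. Take
\[
 K=\lceil m^{1/(q+1)}\rceil,\qquad
 n=\Big\lfloor\Big(m-2\tbinom Kq-2q-1\Big)\Big/K\Big\rfloor ,
\]
and a number $Z$ greater than the $z$-coordinates of all the $x_S$. Put
\[
 P=\{(w,z)\mid w\in Q,\ \psi(w)\le z\le2Z-\psi(w)
 \text{ for all }\psi\in\cF_{q,K}\},
\]
and $\pi(w,z)=(z,\chi_{q-a+1},\ldots,\chi_q)$. The polytope $P$ has at
most $m$ facets.

Let $S$ be good. The inequalities of $P$ that are tight at $x_S$ are
exactly those in $S$, and $S\cup\{\eta_q\}$ is linearly independent by
(G1). So $P$ is $d$-dimensional, and $S$ defines a face $F_S$ of
dimension $2q+1-|S|$. Distinct subfamilies define distinct faces. By
(G2), some form $z+\sum_{i>q-a}t_i\chi_i$ attains its minimum over $P$
exactly on $F_S$. Hence $\pi(F_S)$ is a face of $\pi(P)$, and its
preimage in $P$ is $F_S$. Since $S$ and $T_q$ together span
$\mathcal{L}_q$, the map $\pi$ is injective on $F_S$. Thus $\pi(F_S)$
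has the same dimension as $F_S$.

The reflection $z\mapsto2Z-z$ preserves $P$ and $\pi(P)$. By (G2), $S$
contains a form $z-\psi$, so $F_S$ lies in $\{z\le Z\}$; moreover it
contains the point $x_S$, at which $z<Z$. The reflected faces are
therefore new. So the number of $j$-faces of $\pi(P)$ is at least
\[
 2\binom Kq(n-2)^q\binom aj
 =\big(1-O(m^{-1/(q+1)})\big)\binom ajN(m).
\]

Suppose next that $d=2q$. Take $K=q$ and $n=\lfloor(m-2q-1)/q\rfloor$.
There is now a single floor $\psi$, and every good subfamily contains
$z-\psi$. Put $P=Q$ and $\pi(w)=(\psi(w),\chi_{q-a+1},\ldots,\chi_q)$.
After substituting $z=\psi(w)$, the same argument shows that $\pi(P)$
has at least $(n-2)^q\binom aj=(\theta-O(1/m))\binom ajN(m)$ faces of
dimension $j$.

In both cases $\pi(P)$ has at least two faces of dimension $a$, so it is
$(a+1)$-dimensional. It remains to turn its faces into lower faces.
Choose a facet $F$ of $\pi(P)$, and a point $y$ that is beyond $F$ and
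beneath all other facets. Choose affine coordinates
$x_0,\ldots,x_{d-1}$ such that $\pi$ is the projection onto
$x_0,\ldots,x_a$, the point $y$ is the origin, and $F$ is defined by
$x_0\ge1$. The projective transformation
\[
 (x_0,x_1,\ldots,x_{d-1})\mapsto(1,x_1,\ldots,x_{d-1})/x_0
\]
is admissible for $P$ and commutes with the projection. Any facet other
than $F$ has an inequality $c+\sum_{i=0}^au_ix_i\ge0$ with $c>0$, which
is transformed into $cx_0+u_0+\sum_{i=1}^au_ix_i\ge0$. It thus becomes a
lower facet. Hence all nonempty proper faces other than $F$ become lower
faces, and the loss of $F$ is absorbed by the error term.
\end{proof}

In the second step we assemble the sum. For polygons, placements of this
kind go back to \cite{fw-07,w-12}.

\begin{lemma}\label{lem:lb}
There are $d$-polytopes $P_1,\ldots,P_r$, with at most $m_1,\ldots,m_r$
facets respectively, such that for all $0\le k\le d-1$,
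\[
 f_k(\MS)\ge\max\left\{c,\
 \theta^\rho\binom{d-1}{k}-O\big(m_*^{-1/(q+1)}\big)\right\}
 e_\rho(N_1,\ldots,N_r),
\]
where $c>0$ depends only on $d$.
\end{lemma}

\begin{proof}
We take shadows $\Pi_i$ from Lemma~\ref{lem:shadow}, embed them linearly
in $\R^d$, and count faces of the sum of the embedded shadows. This
suffices. Indeed, each embedded shadow is the image of a $d$-polytope
with at most $m_i$ facets under a linear map $\R^d\to\R^d$. If we replace
these maps by nearby invertible ones, then by Lemma~\ref{lem:lsc} no
face number of the sum decreases. Note also that the bound in
Lemma~\ref{lem:shadow} is always at least a positive multiple of $N(m)$,
which will give the constant $c$.

Suppose that $r\le d-1$. As $r\le d-1\le2q\le rq$, we can write
$d-1=d_1+\cdots+d_r$ with $1\le d_i\le q$. Apply Lemma~\ref{lem:shadow}
with $a=d_i$ and $m=m_i$. Write
$\R^d=\R\times\R^{d_1}\times\cdots\times\R^{d_r}$, and place $\Pi_i$ in
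$\R\times\R^{d_i}$. The form $(1,u_1,\ldots,u_r)$ restricts to $(1,u_i)$
on the $i$-th of these subspaces. So every choice of lower faces of
$\Pi_1,\ldots,\Pi_r$ yields a face of the sum, and different choices
yield different faces. A lower face of $\Pi_i$ projects injectively to
$\R^{d_i}$, so the dimensions add. The bound follows from
$\prod_i(1+t)^{d_i}=(1+t)^{d-1}$.

Suppose now that $r\ge d-1$. Apply Lemma~\ref{lem:shadow} with $a=1$ to
get polygons $\Pi_i$. Let $U_i$ be the set of numbers $\sigma$ such that
$(1,\sigma)$ exposes an edge of $\Pi_i$. Choose
$v_1,\ldots,v_r\in\R^{d-1}$, any $d-1$ of which are linearly independent.
Choose $\alpha_1,\ldots,\alpha_r\in\R$ generically, so that no $d$ of the
hyperplanes
\[
 \{u\in\R^{d-1}\mid\langle u,v_i\rangle=\alpha_i+\sigma\},
 \qquad 1\le i\le r,\quad\sigma\in U_i,
\]
have a common point. Embed $\Pi_i$ by
$(x_0,x_1)\mapsto(x_0-\alpha_ix_1,\ x_1v_i)$. The form $(1,u)$ then
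restricts to $(1,\langle u,v_i\rangle-\alpha_i)$. Hence the lower
$k$-faces of the sum correspond to the faces of codimension $k$ of this
hyperplane arrangement. The arrangement is simple and has
$e_{d-1}(|U_1|,\ldots,|U_r|)$ vertices. With respect to a generic linear
form, each vertex is the unique lowest point of the closures of exactly
$\binom{d-1}{k}$ faces of codimension $k$. So the sum has at least
$\binom{d-1}{k}e_{d-1}(|U_1|,\ldots,|U_r|)$ faces of dimension $k$, and
Lemma~\ref{lem:shadow} bounds each $|U_i|$ from below.
\end{proof}

Combining the upper and lower bounds, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $r\ge2$, $0\le k\le d-1$ and $m_1,\ldots,m_r\ge d+1$. Put
$\rho=\min\{r,d-1\}$, $E=e_\rho(N_1,\ldots,N_r)$ and
$\delta=(\min_im_i)^{-1/(\lfloor d/2\rfloor+1)}$. With implied constants
that depend only on $d$, the following hold.
\begin{enumerate}
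\item[(i)] $M_k=\Theta(E)$. If $r\ge d-1$, then moreover
 $M_k=\big(\binom{d-1}{k}+O(\delta)\big)M_0$.
\item[(ii)] If $d$ is odd, then
 $M_k\ge\big(\binom{d-1}{k}-O(\delta)\big)E$. If in addition $r\ge d-1$
 or $k=0$, then
 \[
  M_k=\left(\binom{d-1}{k}+O(\delta)\right)E .
 \]
\item[(iii)] If $d$ is odd and $r=2$, then
 \[
  1-O(\delta)\le\frac{M_k}{\binom{d-1}{k}N_1N_2}
  \le\Big(1+\frac{k}{2(d-k)}\Big)^2+O(\delta).
 \]
\item[(iv)] If $d$ is even and $r=2$, then
 $M_{d-1}\le\big(d\,2^{1-d/2}+O(\delta)\big)N_1N_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement of (i) follows from Lemmas~\ref{lem:ub}
and~\ref{lem:lb}. If $r\ge d-1$, Lemma~\ref{lem:mixed} shows that
$f_k=\binom{d-1}{k}f_0+O(E/m_*)$ for the sum of every generic family.
Taking maxima and using $M_0=\Theta(E)$ gives the second statement.
Part (ii) also follows from Lemmas~\ref{lem:ub} and~\ref{lem:lb}, since
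$\theta=1$ for odd $d$, and $\gamma_0=1$.

The lower bound in (iii) is a case of (ii). For the upper bound,
$\gamma_k$ is the coefficient of $t^k$ in $(1+t)^{d-1}(1+t/2)^2$, so
\[
 \gamma_k=\binom{d-1}{k}
 \left(1+\frac{k}{d-k}+\frac{k(k-1)}{4(d-k)(d-k+1)}\right)
 \le\binom{d-1}{k}\Big(1+\frac{k}{2(d-k)}\Big)^2 .
\]
Part (iv) is Lemma~\ref{lem:even}.
\end{proof}

\section{Discussion}
\label{sec:concl}

We have found the order of magnitude of the maximum number of $k$-faces
of a Minkowski sum of polytopes with given numbers of facets, for all
values of the parameters. In odd dimensions we have also found the
leading constant, for all $k$ when there are at least $d-1$ summands,
and for the number of vertices in every case. Parts (iii) and (iv) of
Theorem~\ref{thm:main} show that the formula $\binom{d-1}{k}E$ does not
extend to even dimensions as a general lower bound: it fails for the
facets of a sum of two polytopes in every even dimension $d\ge10$.

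Three problems remain. The first is to find the leading constants for
even $d$. When $r\ge d-1$, it is enough by part (i) to treat $k=0$, and
we know only that $M_0/E$ lies asymptotically between $(q!/q^q)^{d-1}$
and $1$. For the facets of a sum of two polytopes, the ratio
$M_{d-1}/E$ lies asymptotically between $(q!/q^q)^2$ and $d\,2^{1-d/2}$.
Both bounds are exponentially small in $d$, but at different rates. The
second problem is to find the leading constants for odd $d$ when
$r\le d-2$ and $k\ge1$; we do not claim that our lower bound is sharp in
this range. The third is to decide whether an exact formula such as
\eqref{equ:fhw} exists for any $d\ge4$. Our construction spends $o(m)$
facets on floors, so it cannot be expected to settle this.

\appendix

\section{Proof of Lemma \ref{lem:good}}
\label{app:good}

We use the following fact twice. Suppose that the coefficients of a
system of linear equations converge, and that the limit system has
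linearly independent rows and a solution $x$. Then the nearby systems
also have independent rows, and they have solutions that converge to
$x$. To see this, solve for a set of unknowns whose minor is nonzero in
the limit, keeping the other unknowns fixed. In particular, any finite
set of strict inequalities that holds in the limit persists.

For $p=0$, the subfamily $\{z\}$ is good and has dimension $0$, with
$x_S$ given by $\eta_0=1$ and $z=0$. So $G_{0,K}\ge1$ for all $K$. Also,
$G_{p,0}\ge0$ trivially. Suppose that $B_1,\ldots,B_K$ have been chosen.
We show that, for all sufficiently large $B=B_{K+1}$ and all
$1\le p\le q$,
\begin{equation}\label{equ:rec}
 G_{p,K+1}(t)\ge G_{p,K}(t)+(n-2)(1+t)^{a_p-a_{p-1}}\,G_{p-1,K}(t).
\end{equation}
The lemma then follows by induction on $K$, using
$\binom{K+1}{p}=\binom Kp+\binom{K}{p-1}$. There are only finitely many
subfamilies to consider, so it is enough to treat each of them for large
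$B$.

In this appendix, all limits are taken as $B\to\infty$, with $n$ and
$B_1,\ldots,B_K$ fixed. By \eqref{equ:walls}, for $i\ge1$,
\begin{equation}\label{equ:expand}
 g^{i}_{K+1,j}=\eta_i-\frac{2s_i(j)}{b_jB}\,\chi_i+O(B^{-2}),
\end{equation}
where the error term is a form in the variables $\eta_{i'},\chi_{i'}$
with $i'<i$.

\paragraph{Old subfamilies.}
Let $S$ be good for $\cH_{p,K}$. At $x_S$, the new walls tend to $1$, by
\eqref{equ:expand}. For a new floor $\psi$, the value of $z-\psi$ at
$x_S$ is $\frac12B^3+O(B)$. So (G1) remains true, and (G2) is
unaffected. This gives the first term of \eqref{equ:rec}.

\paragraph{New subfamilies.}
Replace the variables $\chi_p$, $\eta_p$ and $z$ by
\[
 \chi=B\chi_p,\qquad \eta=B^2\eta_p,\qquad
 z'=B^{1/2}\big(z-B\eta_{p-1}+\tfrac12B\eta\big),
\]
and put $y_j=s_p(j)b_j$. Up to positive factors, which affect neither
(G1) nor (G2), the members of $\cH_{p,K+1}$ are the following.
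\begin{enumerate}
\item[(a)] The old walls
 $g^{p-1}_{\ell,j}-2\beta B^{-1}\chi+\beta^2B^{-2}\eta$, where
 $\ell\le K$ and $\beta=y_jB_\ell$. They tend to $g^{p-1}_{\ell,j}$.
\item[(b)] The forms $z'-\psi$ with $\psi\in\cF_{p-1,K}$. They come from
 the new floors.
\item[(c)] The new walls $g^{p-1}_{K+1,j}-2y_j\chi+y_j^2\eta$. They tend
 to $\eta_{p-1}-2y_j\chi+y_j^2\eta$.
\item[(d)] The forms $(z-\psi)/B$ with $\psi\in\cF_{p,K}$. They come from
 the old floors and tend to $\eta_{p-1}-\frac12\eta$.
\end{enumerate}
The limits of (a) and (b) form exactly the family $\cH_{p-1,K}$, with
$z'$ in place of $z$.

Let $S'$ be good for $\cH_{p-1,K}$. Let $J$ be a $p$-pair or, in the case
$a_p=a_{p-1}+1$, either a $p$-pair or a single index. Let $S$ consist of
the forms of types (a) and (b) that correspond to $S'$, and of the forms
of type (c) indexed by $J$. The dimension of $S$ exceeds that of $S'$ by
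$2-|J|$. The subfamilies $S$ are distinct from each other and from the
old ones. There are $n-2$ pairs and $n$ single indices, so
\eqref{equ:rec} follows once we show that each such $S$ is good.

\paragraph{Condition (G1).}
Write $J=\{j,j'\}$, with $j=j'$ allowed. Extend the point $x_{S'}$, at
which $\eta_{p-1}=1$, by
\[
 \chi=\frac{y_j+y_{j'}}{2y_jy_{j'}},\qquad \eta=\frac{1}{y_jy_{j'}}.
\]
Since $y_j$ and $y_{j'}$ have the same sign and absolute value at least
$1$, we have $0<\eta\le1$. At this point the limits of the forms (d) are
at least $\frac12$. The limit of the form (c) with index $i$ takes the
value $(1-y_i/y_j)(1-y_i/y_{j'})$. This is zero for $i\in J$. It is
positive for every other $i$, because the numbers $y_i$ are distinct and
none of them lies strictly between $y_j$ and $y_{j'}$. Among the limits
of the forms (a) and (b), those in $S'$ vanish and the others are
positive.

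The limits of the forms in $S$ are linearly independent. Indeed, $S'$ is
independent and involves neither $\chi$ nor $\eta$, while the vectors
$(-2y_i,y_i^2)$ with $i\in J$ are independent. Hence, for large $B$, the
family $S$ is independent, and its forms vanish at a nearby point where
$\eta$ and all other forms are positive. Scaling this point so that
$\eta_p=1$ gives (G1).

\paragraph{Condition (G2).}
As $a_p\ge1$, the space $T_p$ contains $\chi$ and $\eta$. Modulo $T_p$,
the forms in $S$ are therefore the forms $h\in S'$ and the forms
$g^{p-1}_{K+1,j}$ with $j\in J$. Moreover
$z\equiv B(\eta_{p-1}+B^{-3/2}z')$. So it suffices to prove that the
linear system
\begin{equation}\label{equ:system}
 B^{-3/2}\sum_{h\in S'}\lambda_hh+\sum_{j\in J}\mu_j\,g^{p-1}_{K+1,j}
 \equiv\eta_{p-1}+B^{-3/2}z'\pmod{T_p},
\end{equation}
in the unknowns $\lambda_h$ and $\mu_j$, has independent rows and a
positive solution.

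There are two cases. If $a_p=a_{p-1}+1$, then the $\chi_i$ with $i<p$
that lie in $T_p$ are exactly those that lie in $T_{p-1}$. The system
\eqref{equ:system} then amounts to a congruence modulo $T_{p-1}$,
together with the equality of the coefficients of $\eta_{p-1}$. If
$a_p=a_{p-1}$, then $p\ge2$ and both numbers equal $1$. In this case
$T_{p-1}$ is spanned by $\eta_{p-1}$ and $\chi_{p-1}$, and we also need
the equality of the coefficients of $\chi_{p-1}$.

Multiply the congruence modulo $T_{p-1}$ by $B^{3/2}$. By
\eqref{equ:expand}, each $g^{p-1}_{K+1,j}$ is $O(B^{-2})$ modulo
$T_{p-1}$; for $p=1$ it is zero. So the congruence converges to
\begin{equation}\label{equ:lim1}
 \sum_{h\in S'}\lambda_hh\equiv z'\pmod{T_{p-1}}.
\end{equation}
The equation for the coefficients of $\eta_{p-1}$ converges to
\begin{equation}\label{equ:lim2}
 \sum_{j\in J}\mu_j=1 .
\end{equation}
In the second case, multiply the equation for the coefficients of
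$\chi_{p-1}$ by $-B/2$. The terms that involve the $\lambda_h$ then have
coefficients $O(B^{-1/2})$, so this equation converges to
\begin{equation}\label{equ:lim3}
 \sum_{j\in J}\frac{s_{p-1}(j)}{b_j}\,\mu_j=0 .
\end{equation}

By (G2) for $S'$, the system \eqref{equ:lim1} has independent rows and a
positive solution $\lambda$. In the first case, \eqref{equ:lim2} plainly
has a positive solution. In the second case $J=\{j,j'\}$ is a $p$-pair,
so the two coefficients in \eqref{equ:lim3} have opposite signs, by
\eqref{equ:alt}. Equations \eqref{equ:lim2} and \eqref{equ:lim3} are then
independent, with the positive solution
\[
 \mu_j=\frac{b_j}{b_j+b_{j'}},\qquad
 \mu_{j'}=\frac{b_{j'}}{b_j+b_{j'}}.
\]
The equations for $\lambda$ and for $\mu$ involve disjoint sets of
unknowns. In both cases, therefore, the limit system has independent rows
and a positive solution, and so does \eqref{equ:system} for large $B$.
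This proves (G2), and with it \eqref{equ:rec} and the lemma. \qed

\end{document}
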